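\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\tr}{tr}
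\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Det}{Det}

\title{A Short Proof that Most Tensor Problems are NP-Hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hillar and Lim showed that the basic problems of numerical linear algebra become NP-hard for $3$-tensors. Their list includes bilinear feasibility, eigenvalues, singular values, the spectral norm, best rank-$1$ approximation and rank, along with approximate and symmetric versions. We give a short, elementary proof of this result. A single symmetric tensor, the form $\tr(XYZ)$ restricted to a space of symmetric matrices, settles every question about nonzero eigenvalues and singular values, the spectral norm and rank-$1$ approximation. The theorems of Motzkin--Straus, Nesterov and Banach are not needed. For rank, we exhibit a matrix space that is spanned by rank-$1$ matrices exactly when an exact cover exists, which avoids the substitution method. As a by-product, we show that deciding whether the hyperdeterminant of a $3$-tensor vanishes is NP-hard, as Hillar and Lim conjectured.
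\end{abstract}

\section{Introduction}

Much of scientific computing rests on our ability to solve linear systems, find eigenvalues and singular values, and approximate a matrix by one of low rank. Data with three indices call for the same operations on $3$-tensors. Hillar and Lim \cite{HL} proved that these operations are intractable unless $\mathit{P}=\mathit{NP}$. Their main result is the list of hard problems in Table~\ref{tab}.

The original proof has several strands. It encodes graph colorings by cube roots of unity and passes from $\C$ to $\R$. It reaches the spectral problems through theorems of Motzkin--Straus, Nesterov and Banach, and it takes tensor rank from H\aa stad. We prove the whole list directly. For $3$-tensors we need only the hardness of exact cover and subset sum, linear algebra, and the factorization of polynomials in one variable. The two main simplifications are in Sections~\ref{sec:spec} and~\ref{sec:rank}.

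\begin{table}[ht]
\centering\small
\caption{The hardness results of Hillar and Lim}\label{tab}
\smallskip
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|l|l}
\textbf{Problem} & \textbf{Statement in \cite{HL}} & \textbf{Here}\\\hline
Quadratic feasibility; eigenvalue & 2.6; 1.3 & Theorem~\ref{thm:eig}\\
Approximating; counting eigenvectors & 1.5; 1.16 & Theorem~\ref{thm:eig}\\
Bilinear systems & 3.7, 3.8 & Theorem~\ref{thm:bil}\\
Approximating singular vectors & 6.3 & Theorem~\ref{thm:bil}\\
Singular value & 1.7 & Theorems~\ref{thm:bil}, \ref{thm:spec}\\
Spectral norm; its approximation & 1.10; 1.11 & Theorem~\ref{thm:spec}\\
Best rank-$1$ approximation & 1.13 & Theorem~\ref{thm:spec}\\
Symmetric eigenvalue; its approximation & 9.3; 9.6 & Theorem~\ref{thm:spec}\\
Symmetric singular value, norm, rank-$1$ approximation & 10.2 & Theorem~\ref{thm:spec}\\
Rank & 8.2 & Theorem~\ref{thm:rank}\\
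Nonnegative definiteness & 11.2 & Theorem~\ref{thm:four}\\
Combinatorial hyperdeterminant & 4.1--4.3 & Theorem~\ref{thm:four}
\end{tabular}

\smallskip
\parbox{0.92\textwidth}{\footnotesize\emph{Note:} We do not revisit the side results of \cite{HL}, such as the undecidability statements quoted there, the dependence of rank on the field, and the corollary on sums of fourth powers.}
\end{table}

\subsection{Tensors}

Let $\F=\R$ or $\C$. We identify a $3$-tensor $\cA=[a_{ijk}]$ with the trilinear form $\cA(\bu,\bv,\bw)=\sum a_{ijk}u_iv_jw_k$. Leaving one argument empty, as in $\cA(\bu,\bv,\cdot)$, gives a vector. Fixing one index gives a matrix, called a \emph{slice}. The tensor is \emph{symmetric} if the form is invariant under permutations of its arguments. For a vector, matrix or tensor, $\norm{\cdot}$ is the square root of the sum of the squared moduli of the entries. The operator norm of a matrix is $\norm{\cdot}_{2,2}$.

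A number $\lambda$ is an \emph{eigenvalue} of $\cA$ over $\F$ if $\cA(\bx,\bx,\cdot)=\lambda\bx$ for a unit vector $\bx$ over $\F$. A number $\sigma$ is a \emph{singular value} over $\F$ if there are unit vectors over $\F$ with
\begin{equation}\label{eq:sing}
\cA(\cdot,\bv,\bw)=\sigma\bu,\qquad \cA(\bu,\cdot,\bw)=\sigma\bv,\qquad \cA(\bu,\bv,\cdot)=\sigma\bw .
\end{equation}
For the value $0$ any nonzero vectors will do, and these notions agree with the $\ell^3$ variants in \cite{HL}. For other values the normalization is needed, since rescaling the vectors rescales the value. The \emph{spectral norm} $\norm{\cA}_{2,2,2}$ is the maximum of $|\cA(\bu,\bv,\bw)|$ over real unit vectors.

\subsection{NP-hardness}

Inputs are arrays of rational numbers, written out in full, and their size $N$ is measured in bits. As in \cite{HL}, NP-hardness refers to polynomial-time Turing reductions, and an approximation task is called NP-hard if a polynomial-time algorithm for it would give $\mathit{P}=\mathit{NP}$. We start from two NP-complete problems \cite{Karp,GJ}.

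\begin{problem}[Exact cover and subset sum]\leavevmode
\begin{enumerate}[\upshape (i)]
\item Given $B\in\{0,1\}^{m\times n}$, decide if there is an \emph{exact cover}, that is, a vector $\bz\in\{0,1\}^n$ with $B\bz=\one$.
\item Given positive integers $a_1,\dots,a_d,b$, decide if $\sum_{j\in J}a_j=b$ for some $J\subseteq\{1,\dots,d\}$.
\end{enumerate}
\end{problem}

Counting exact covers is \#P-hard, because the perfect matchings of a bipartite graph are the exact covers of its incidence matrix \cite{Val1}. Some theorems of \cite{HL} are phrased as reductions from $3$-colorability. To recover that form, compose our reductions with the following one of Karp.

\begin{example}
Given a graph, let $B$ have a row for each vertex $v$ and a row for each pair $(e,c)$ of an edge and one of three colors. For each pair $(v,c)$, include a column with ones in row $v$ and in the rows $(e,c)$ with $v\in e$. For each row $(e,c)$, include a column whose only one is in that row. The exact covers of $B$ correspond bijectively to the proper $3$-colorings.
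\end{example}

\subsection{Tensor Eigenvalue and Bilinear Systems}

Following \cite{HL}, we say that $\hat\bx$ \emph{approximates $\bx$ to within $\varepsilon$} if $|\hat x_i/\hat x_j-x_i/x_j|<\varepsilon$ for all $i,j$ with $x_j\ne0$. The statements there have $\varepsilon=3/4$ or $\sqrt3/2$.

\begin{theorem}\label{thm:eig}
Over $\F$, it is NP-hard to decide whether $0$ is an eigenvalue of a tensor, or equivalently whether a square system of quadratic forms has a nonzero solution. Counting the corresponding eigenvectors up to scaling is \#P-hard. Approximating one of them to within any fixed $\varepsilon>0$ is NP-hard.
\end{theorem}

\begin{theorem}\label{thm:bil}
The following problems are NP-hard over $\F$.
\begin{enumerate}[\upshape (i)]
\item Deciding whether $0$ is a singular value of a tensor (tensor bilinear feasibility), and approximating corresponding singular vectors to within any fixed $\varepsilon>0$.
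\item Given $A_i,B_i,C_i\in\Q^{n\times n}$ for $i=1,\dots,n$, deciding whether there are nonzero $\bu,\bv,\bw$ with $\bv^\top A_i\bw=\bu^\top B_i\bw=\bu^\top C_i\bv=0$ for all $i$ (triple bilinear feasibility).
\end{enumerate}
\end{theorem}

The system behind Theorem~\ref{thm:eig} is not new in substance. It is a variant of the folklore reduction from \textsc{partition} recorded by Grenet, Koiran and Portier \cite[Theorem~1]{GKP}. We use exact cover because its small coefficients give a quantitative version, Lemma~\ref{lem:quad}(ii), which drives the inapproximability results below. The use of $2\times2$ minors in Theorem~\ref{thm:bil}(i) comes from \cite{HL}.

\subsection{Tensor Singular Value, Spectral Norm, and Symmetric Tensors}

\begin{theorem}\label{thm:spec}
The following problems are NP-hard, even for symmetric $3$-tensors.
\begin{enumerate}[\upshape (i)]
\item For fixed nonzero $\sigma\in\Q$, deciding whether $\sigma$ is an eigenvalue, or whether it is a singular value, over $\F$.
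\item For fixed positive $\sigma\in\Q$, deciding whether $\sigma$ is the spectral norm, the largest singular value over $\R$, or the largest eigenvalue over $\R$.
\item For fixed $\alpha>0$, approximating any quantity in {\upshape (ii)} with relative error $N^{-\alpha}$.
\item Finding a best real rank-$1$ approximation, or a best symmetric one, in the norm $\norm{\cdot}$.
\end{enumerate}
Unless $\mathit{P}=\mathit{NP}$, none of the optimization problems in {\upshape (ii)} and {\upshape (iv)} has a fully polynomial-time approximation scheme (FPTAS).
\end{theorem}

The error in \cite[Theorem~1.11]{HL} is at most $N^{-2}$, so (iii) contains that result. The proofs in \cite{HL} follow Nesterov \cite{Nes} and He, Li and Zhang \cite{HLZ}. They use one tensor for the general problems and another for the symmetric ones. Both depend on the Motzkin--Straus theorem \cite{MS}, and Banach's theorem \cite{Ban} is used to compare trilinear and cubic maxima. The symmetric eigenvalue problem there also requires irrational inputs.

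Viewing a quadratic system as a search for a rank-$1$ matrix in a subspace is standard; see, for example, \cite{BFS,BILPS}. It is also known that this search reduces to the spectral norm of a \emph{nonsymmetric} $3$-tensor; see \cite[Section~2]{HJL} and, in the language of entanglement, \cite{HM}. Majumdar \cite{Maj2} reduces quadratic feasibility to the norm of a symmetric \emph{$4$-tensor}, using Banach's theorem. The step we add is to restrict $\tr(XYZ)$ to the subspace. The result is a symmetric $3$-tensor whose trilinear maximum is bounded by the Cauchy--Schwarz inequality.

\subsection{Tensor Rank}

The \emph{rank} of $\cA$ over a field is the least number of tensors $\bu\otimes\bv\otimes\bw$ over that field whose sum is $\cA$.

\begin{theorem}\label{thm:rank}
Tensor rank is NP-hard over every field containing $\Q$.
\end{theorem}

This is H\aa stad's theorem \cite{Has}, extended beyond $\Q$ in \cite{HL}. Later proofs \cite{Der,Shi,SS,Swe} go through matrix completion or satisfiability gadgets, and several give sharper conclusions than NP-hardness. They remove rank-$1$ slices by the substitution method and then analyze the minimum rank of what is left. We only ask whether the rank equals the number of independent slices, so no lower-bound technique is needed. That this asks for a rank-$1$ basis of a matrix space is classical; see \cite[Proposition~8]{NSU}.

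\subsection{Tensors of Order Four}

A symmetric $4$-tensor is \emph{nonnegative definite} if its quartic form is nonnegative on real vectors. The \emph{combinatorial hyperdeterminant} of an $n\times n\times n\times n$ tensor is
\[
\det\nolimits_n(\cA)=\sum_{\pi,\rho,\tau\in\mathfrak S_n}\operatorname{sgn}(\pi\rho\tau)\prod_{i=1}^n a_{i\,\pi(i)\,\rho(i)\,\tau(i)} .
\]

\begin{theorem}\label{thm:four}
Deciding nonnegative definiteness of a symmetric $4$-tensor is NP-hard. The polynomial $\det_n$ is VNP-hard, its evaluation at $0/1$ tensors is \#P-hard, and deciding whether it vanishes at an integer tensor is NP-hard.
\end{theorem}

The statements on $\det_n$ are quoted in \cite{HL} from Barvinok \cite{Bar} and Gurvits \cite{Gur}. We include Gurvits's reduction from the permanent for completeness.

\section{Quadratic feasibility and tensor eigenvalue are NP-hard}\label{sec:quad}

Fix $B=[b_{ij}]\in\{0,1\}^{m\times n}$ with $m,n\ge1$. Define $n+1$ quadratic forms in $\bx=(x_0,\dots,x_n)$ by
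\begin{equation}\label{eq:q}
q_0(\bx)=\sum_{i=1}^m\Bigl(\sum_{j=1}^n b_{ij}x_j-x_0\Bigr)^2,\qquad
q_j(\bx)=x_j(x_j-x_0),\quad j=1,\dots,n .
\end{equation}
Let $Q_k$ be the symmetric matrix with $q_k(\bx)=\bx^\top Q_k\bx$. Its entries are at most $m$ in absolute value.

\begin{lemma}\label{lem:quad}\leavevmode
\begin{enumerate}[\upshape (i)]
\item The nonzero solutions over $\F$ of $q_0=\dots=q_n=0$ are the nonzero multiples of the vectors $(1,\bz)$, where $\bz$ is an exact cover.
\item If $B$ has no exact cover, then $\max_k|q_k(\bx)|\ge(n+2)^{-3}\norm{\bx}^2$ for all real $\bx$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The equations $q_1=\dots=q_n=0$ say that $\bx=x_0(1,\bz)$ with $\bz\in\{0,1\}^n$. For such a vector, $q_0(\bx)=x_0^2\norm{B\bz-\one}^2$.

(ii) Write $\max_k|q_k(\bx)|=\eta^2$ with $\eta\ge0$. One factor of each $q_j(\bx)$ has absolute value at most $\eta$, so there is $\bz\in\{0,1\}^n$ with $|x_j-x_0z_j|\le\eta$ for all $j\ge1$. Choose $i$ such that the integer $(B\bz)_i-1$ is nonzero. Then
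\[
|x_0|\le\bigl|x_0\bigl((B\bz)_i-1\bigr)\bigr|\le\Bigl|\sum\nolimits_j b_{ij}x_j-x_0\Bigr|+n\eta\le(n+1)\eta .
\]
Hence every coordinate of $\bx$ is at most $(n+2)\eta$ in absolute value, and $\norm{\bx}^2\le(n+2)^3\eta^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eig}]
The tensor with slices $Q_0,\dots,Q_n$ satisfies $\cA(\bx,\bx,\cdot)=(q_0(\bx),\dots,q_n(\bx))$. By Lemma~\ref{lem:quad}(i), its eigenvectors for the eigenvalue $0$, taken up to scaling, correspond bijectively to the exact covers. This proves the first two claims.

For the third, fix an integer $\kappa\ge2\varepsilon$ and replace $x_0$ by $\kappa x_0$ in \eqref{eq:q}. The solutions become the multiples of $(1,\kappa\bz)$. An approximation $\hat\bx$ has $|\hat x_j/\hat x_0-\kappa z_j|<\kappa/2$, which determines $\bz$. To decide exact cover, run the approximation algorithm up to its time bound, decode $\bz$, and test whether $B\bz=\one$.
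\end{proof}

\section{Bilinear system is NP-hard}\label{sec:bil}

\begin{proof}[Proof of Theorem~\ref{thm:bil}(i)]
Let the slices $\cA(\be_i,\cdot,\cdot)$ be the matrices $Q_0,\dots,Q_n$, the matrices of the forms $v_jw_k-v_kw_j$ for $j<k$, and one zero matrix. For nonzero $\bv$ and $\bw$, the equation $\cA(\cdot,\bv,\bw)=\zero$ says that $\bw$ is a multiple of $\bv$ and that $q_k(\bv)=0$ for all $k$. The other two equations in \eqref{eq:sing} with $\sigma=0$ hold when $\bu$ is the coordinate vector of the zero slice. So $0$ is a singular value if and only if $B$ has an exact cover. After replacing $x_0$ by $\kappa x_0$ as above, an approximation to $\bv$ reveals a cover.
\end{proof}

In part (ii) each pair of vectors may be given only as many equations as the dimension. We meet this restriction by multiplying polynomials. Write $\ord g$ for the order of vanishing of a polynomial $g(t)$ at $0$, and $g_k$ for its coefficient of $t^k$.

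\begin{proof}[Proof of Theorem~\ref{thm:bil}(ii)]
Given an instance of subset sum, put $f_J=\prod_{j\in J}(1+a_jt)$ and $f=f_{\{1,\dots,d\}}$. Identify $\F^{d+1}$ with the polynomials of degree at most $d$, and impose
\[
f\mid vw,\qquad\quad \deg(uw)\le d,\qquad\quad t^d\mid uv\ \text{ and }\ (uv)_{d+1}=b\,(uv)_d .
\]
The first condition says that the $d$ coefficients of the remainder of $vw$ modulo $f$ vanish. Thus we have $d$, $d$ and $d+1$ rational bilinear equations on the three pairs. Add a zero equation to each of the first two groups.

If $\sum_{j\in J}a_j=b$, then $u=t^{|J|}$, $v=t^{d-|J|}f_J$, $w=f/f_J$ is a solution. Conversely, take a solution with $u,v,w$ nonzero, and write $v=t^kg$ with $k=\ord v$. Then
\[
\deg w\le d-\deg u\le d-\ord u\le k,\qquad \deg g\le d-k .
\]
Since $f$ has degree $d$ and divides $gw$, all these inequalities are equalities. So $u$ is a scalar multiple of $t^{d-k}$, and $g$ is a scalar multiple of some $f_J$. Hence $uv$ is a nonzero scalar multiple of $t^df_J$, and the last equation reads $\sum_{j\in J}a_j=b$.
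\end{proof}

\section{Singular value, spectral norm, and rank-1 approximation are NP-hard}\label{sec:spec}

Regard the real $(n+1)\times(n+1)$ matrices as vectors of length $(n+1)^2$, with $\langle X,Y\rangle=\sum x_{ij}y_{ij}$. Let $P$ be the orthogonal projection onto
\[
L=\{X : X=X^\top,\ \langle Q_k,X\rangle=0\text{ for }k=0,\dots,n\}.
\]
It is rational, and Gaussian elimination computes it in polynomial time \cite{Edm}. Note that $\langle Q_k,\bx\bx^\top\rangle=q_k(\bx)$. Define a rational $3$-tensor by
\begin{equation}\label{eq:S}
\cS(X,Y,Z)=\tr\bigl((PX)(PY)(PZ)\bigr).
\end{equation}
It is symmetric, because the three factors are symmetric matrices and the trace is invariant under cyclic shifts and transposition. Put $\gamma=\frac12m^{-2}(n+2)^{-8}$.

\begin{proposition}\label{prop:S}\leavevmode
\begin{enumerate}[\upshape (i)]
\item If $B$ has an exact cover, then $\norm{\cS}_{2,2,2}=1$, and $\cS(X,X,\cdot)=X$ for some real unit $X$.
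\item If it has none, then $|\cS(X,Y,Z)|<1$ for all complex unit $X,Y,Z$, and $\norm{\cS}_{2,2,2}\le1-\gamma$.
\end{enumerate}
\end{proposition}

\begin{proof}
Extended to complex matrices, $P$ is the orthogonal projection onto the complex solutions of the equations defining $L$. For real or complex unit $X,Y,Z$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
|\cS(X,Y,Z)|\le\norm{(PX)(PY)}\,\norm{PZ}\le\norm{PX}_{2,2}\le\norm{PX}\le1 .
\end{equation}

(i) Let $\bx$ be a real unit solution of $q_0=\dots=q_n=0$, and put $X=\bx\bx^\top$. Then $\norm X=1$ and $PX=X=X^2$. So $\cS(X,X,Z)=\langle X,PZ\rangle=\langle X,Z\rangle$ for all $Z$. Taking $Z=X$ attains the bound in \eqref{eq:CS}.

(ii) If equality held throughout \eqref{eq:CS}, then $PX$ would have rank $1$. Being symmetric, it would equal $\bx\bx^\top$ for a complex $\bx\neq\zero$, and all $q_k(\bx)$ would vanish. This contradicts Lemma~\ref{lem:quad}(i).

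Now let $X$ be real. By the spectral theorem there is a real unit vector $\bx$ with
\[
\norm{PX}_{2,2}=|\langle PX,\bx\bx^\top\rangle|=|\langle X,P(\bx\bx^\top)\rangle|\le\norm{P(\bx\bx^\top)} .
\]
By Lemma~\ref{lem:quad}(ii), some $k$ has $|q_k(\bx)|\ge(n+2)^{-3}$. Since $Q_k$ is orthogonal to $L$ and $\norm{Q_k}\le m(n+2)$,
\[
\norm{P(\bx\bx^\top)}^2\le1-\frac{q_k(\bx)^2}{\norm{Q_k}^2}\le1-2\gamma\le(1-\gamma)^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spec}]
An eigenvalue of a symmetric tensor is a singular value, and a singular value with unit singular vectors $X,Y,Z$ equals $\cS(X,Y,\overline Z)$. So by Proposition~\ref{prop:S}, the number $1$ is an eigenvalue and a singular value over $\F$ if a cover exists, and is neither otherwise. Likewise, each of the three quantities in (ii) equals $1$ if a cover exists, and is at most $1-\gamma$ otherwise. Passing to $\sigma\cS$ proves (i) and (ii).

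Relative error $\gamma/2$ separates the two cases, which rules out an FPTAS. Padding $\cS$ symmetrically with zeros preserves the two cases. A polynomial amount of padding makes $N^{-\alpha}\le\gamma/2$, which proves (iii).

For (iv), note that real unit $X,Y,Z$ satisfy
\[
\min_{\lambda\in\R}\,\norm{\cS-\lambda\,X\otimes Y\otimes Z}^2=\norm{\cS}^2-\cS(X,Y,Z)^2 .
\]
If a cover exists, the least squared error is $\norm{\cS}^2-1$, and a symmetric rank-$1$ tensor attains it. Otherwise every rank-$1$ tensor has squared error at least $\norm{\cS}^2-1+\gamma$. The entries of $\cS$ are at most $1$ in absolute value by \eqref{eq:CS}, so $\norm{\cS}^2\le(n+1)^6$. Hence minimizing the error to within a factor $1+\frac14\gamma(n+1)^{-6}$ already separates the two cases.
\end{proof}

\section{Tensor rank is NP-hard}\label{sec:rank}

In this section $\F$ is any field containing $\Q$. We first turn exact cover into a question about spanning. Put $h=1+n+2m$ and
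\[
W=\{(t,\ \bz,\ B\bz,\ B\bz-t\one) : t\in\F,\ \bz\in\F^n\}\subseteq\F^h .
\]

\begin{lemma}\label{lem:W}
The space $W$ is spanned by its $0/1$ vectors if and only if $B$ has an exact cover.
\end{lemma}

\begin{proof}
The choices $(t,\bz)=(0,\be_j)$ give $0/1$ vectors spanning the hyperplane $t=0$ of $W$. So the question is whether $W$ has a $0/1$ vector with $t=1$. This means that $\bz\in\{0,1\}^n$ and that each $(B\bz)_i$ lies in $\{0,1\}\cap\{1,2\}=\{1\}$.
\end{proof}

Let $M$ be the space of symmetric $(h+2)\times(h+2)$ matrices
\[
\begin{bmatrix}\alpha&\ba^\top&\beta\\ \ba&X&\by\\ \beta&\by^\top&\tau\end{bmatrix}
\qquad\text{with}\qquad x_{ii}=a_i\ \ (i=1,\dots,h),\qquad \by\in W .
\]

\begin{lemma}\label{lem:M}
The space $M$ is spanned by rank-$1$ matrices if and only if $W$ is spanned by its $0/1$ vectors.
\end{lemma}

\begin{proof}
Write $R(\xi,\bp,\eta)=\bv\bv^\top$ for $\bv=(\xi,\bp,\eta)\in\F\times\F^h\times\F$. Every symmetric rank-$1$ matrix is a scalar multiple of one of these. The matrix $R(\xi,\bp,\eta)$ lies in $M$ exactly when $p_i^2=\xi p_i$ for all $i$ and $\eta\bp\in W$. In that case $\bp$ is $\xi$ times a $0/1$ vector, so the block $\by=\eta\bp$ is a multiple of a $0/1$ vector of $W$. Since taking the block $\by$ maps $M$ onto $W$, this proves ``only if''.

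Conversely, each $0/1$ vector $\bp\in W$ is the block $\by$ of $R(1,\bp,1)\in M$. It remains to span the kernel $\by=\zero$, whose free coordinates are $\alpha,\tau,\beta,a_i$ and $x_{ij}$ for $i<j$. The matrices
\begin{equation}\label{eq:R}
R(1,\zero,0),\quad R(0,\zero,1),\quad R(1,\zero,1),\quad R(1,\be_i,0),\quad R(1,\be_i+\be_j,0)\ \ (i<j)
\end{equation}
lie in the kernel and are unitriangular in these coordinates, so they form a basis of it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
The space $M$ has a basis with entries $0,\pm1$ that does not depend on $\F$. Take the matrices \eqref{eq:R} and, for each of the $n+1$ coordinate vectors $(t,\bz)$, the matrix whose only nonzero blocks are the corresponding $\by$ and $\by^\top$. Let $\cA$ have these $r=\dim M$ matrices as slices.

By the definition of rank, $\cA$ has rank at most $r$ if and only if all its slices lie in the span of $r$ rank-$1$ matrices. Such a span contains $M$ and has dimension at most $r$, so it equals $M$. Thus the rank is at most $r$ if and only if $M$ is spanned by rank-$1$ matrices. By Lemmas~\ref{lem:W} and~\ref{lem:M}, this happens if and only if $B$ has an exact cover.
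\end{proof}

\section{Nonnegative definiteness and combinatorial hyperdeterminant are NP-hard}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
By Lemma~\ref{lem:quad}, the rational quartic form
\[
q_0(\bx)^2+\dots+q_n(\bx)^2-(n+2)^{-6}\norm{\bx}^4
\]
is nonnegative on $\R^{n+1}$ if and only if $B$ has no exact cover. Its symmetric coefficient tensor proves the first claim.

Given a square matrix $C$, put $a_{ijij}=c_{ij}$ and let all other entries be zero. Only terms with $\rho=\mathrm{id}$ and $\tau=\pi$ survive in $\det_n(\cA)$, and they have sign $+1$. So $\det_n(\cA)$ is the permanent of $C$. Valiant proved that the permanent is VNP-complete \cite{Val2} and \#P-hard on $0/1$ matrices \cite{Val1}. The latter paper also maps each CNF formula, in polynomial time, to an integer matrix whose permanent is a power of $4$ times the number of satisfying assignments. These three facts give the remaining claims.
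\end{proof}

This completes the proof of every entry in Table~\ref{tab}.

\section{Geometric hyperdeterminant is NP-hard}

The polynomials of Section~\ref{sec:bil} also settle Conjecture~1.9 of \cite{HL}. Suppose that each of $l,m,n$ is less than the sum of the other two. Gelfand, Kapranov and Zelevinsky \cite{GKZ} showed that there is then a polynomial $\Det_{l,m,n}$, the \emph{hyperdeterminant}, that vanishes at $\cA\in\C^{l\times m\times n}$ exactly when $0$ is a singular value of $\cA$ over $\C$. Narayanan \cite{Nar} proved that testing the analogous polynomial for zero is NP-hard under randomized reductions in order at least four. Majumdar \cite{Maj1} discusses obstacles to a deterministic reduction in order three.

\begin{theorem}\label{thm:det}
Deciding whether $\Det_{2d+1,d+1,d+1}(\cA)=0$ for a rational tensor $\cA$ is NP-hard.
\end{theorem}

\begin{proof}
Given an instance of subset sum, put $f=(1+t)^d\prod_{j=1}^d\bigl(1+(a_j+1)t\bigr)$. On polynomials $v,w$ of degree at most $d$, impose
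\[
f\mid vw,\qquad \bigl(v_1-(b+d)v_0\bigr)w_0=0 .
\]
These are $2d+1$ bilinear equations, which we write as $\cA(\cdot,\bv,\bw)=\zero$. For nonzero $v,w$, the first condition says that $vw$ is a nonzero scalar multiple of $f$. Then $v_0w_0\ne0$, and $v/v_0$ is a product of exactly $d$ of the linear factors of $f$. So $v_1/v_0=d+\sum_{j\in J}a_j$, where $J$ indexes the chosen factors other than $1+t$. Every $J$ can occur. Hence nonzero $\bv,\bw$ exist if and only if the instance has a solution.

Given such $\bv,\bw$, consider the linear map $\bu\mapsto(\cA(\bu,\cdot,\bw),\cA(\bu,\bv,\cdot))$ on $\C^{2d+1}$. Since $\cA(\bu,\bv,\bw)=0$, its values $(\bp,\bp')$ satisfy $\bp^\top\bv=\bp'^\top\bw=0$. They therefore lie in a space of dimension $2d$, and the kernel contains some $\bu\ne\zero$. This gives a solution of \eqref{eq:sing} with $\sigma=0$.
\end{proof}

\section{Open problems}

The reduction in Theorem~\ref{thm:det} uses large integers and an unbalanced format. It leaves open the cases of $0/1$ entries and of $l=m=n$; see \cite[Conjecture~13.1]{HL}. Our gap $\gamma$ is inverse polynomial, so the argument also does not decide whether the spectral norm is NP-hard to approximate within a constant factor.

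\section{Conclusion}

Most of Table~\ref{tab} comes down to two questions about a space of matrices. Eigenvalues, singular values, the spectral norm and rank-$1$ approximation can detect whether the space \emph{contains} a rank-$1$ matrix. Tensor rank can detect whether it is \emph{spanned} by rank-$1$ matrices. Exact cover embeds directly in both questions.

\end{document}
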